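\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Tau}{{\mathcal T}}
\newcommand{\sou}{{\sf s}}
\newcommand{\tar}{{\sf t}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Which Courant algebroids integrate to Lie rackoids?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to every Courant algebroid $E$, over an arbitrary manifold, a Lie
rackoid of $E$-paths whose tangent Leibniz algebroid has $E$ as a split
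quotient. For the standard Courant algebroid of a compact manifold, this is the
rackoid of cotangent paths of Laurent-Gengoux and Wagemann. Every Dirac
structure gives a subrackoid whose quotient by homotopy is its Weinstein
groupoid. We then decide when the passage to a quotient can be avoided: a
Courant algebroid is itself the tangent Leibniz algebroid of a (not necessarily
Hausdorff) Lie rackoid if and only if its anchor has rank at most one at every
point.
\end{abstract}

\section*{Introduction}

A Courant algebroid \cite{Cou,LWX} is a vector bundle $E\to M$ with a scalar
product, an anchor $\rho:E\to TM$ and a bracket on sections which satisfies the
Leibniz identity without being skew-symmetric. Liu, Weinstein and Xu asked for
a global object that would be to $E$ what a Lie groupoid is to a Lie algebroid.
One line of answers uses $2$-groupoids. Exact Courant algebroids are treated in
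\cite{LS,MT1,SZ}, their Dirac structures in \cite{MT2}, and \v{S}evera and
\v{S}ira\v{n} \cite{SS} integrate any Courant algebroid to local symplectic
$2$-groupoids.

A second line starts from the integration of Leibniz algebras to Lie racks
\cite{Kin,Cov,BW}. Laurent-Gengoux and Wagemann \cite{LW1} defined Lie rackoids,
which keep from a Lie groupoid only the conjugation by bisections. In \cite{LW2}
they made ${\mathcal C}^\infty([0,1],T^*M)$ into a Lie rackoid, for $M$ compact,
and showed that the standard Courant algebroid $\T M=TM\oplus T^*M$ is a quotient
of its tangent Leibniz algebroid. They recovered from it the symplectic groupoids
of integrable Poisson structures, and conjectured the same for all integrable
Dirac structures. Ikeda and Sasaki \cite{IS} later studied a variant for doubled
geometry, and attached to a general Courant algebroid a {\it formal} rackoid by
exponentiating the bracket. We know of no construction of a Lie rackoid for a
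general Courant algebroid.

Our first main theorem (Theorem \ref{theo_paths}) provides one, with no
hypothesis on $E$ or $M$. The underlying space is
$$Y_E=\{a:[0,1]\to E\ \,{\rm smooth}\ |\ \rho(a)\ \mbox{is the velocity of the
base path of }a\}.$$
A bisection $\Sigma$ of $Y_E$ is a family of such paths indexed by their starting
point. These paths may cross each other, so $\Sigma$ need not come from the flow
of a section. We show that it nevertheless has a {\it holonomy}
$H_\Sigma\in\Aut(E)$, obtained by letting the graph of the identity flow inside
$\bar E\times E$. The rackoid product is $\Sigma\rhd a=H_\Sigma^{-1}\circ a$, and
the tangent bracket, on time-dependent sections of $E$, is
$$[e,f]_t=\Big[\int_0^1e_u\,du\,,\,f_t\Big].$$
Integration over $[0,1]$ is thus a morphism onto $E$. For every Dirac structure
$D\subset E$, integrable or not, the $D$-paths form a subrackoid whose quotient
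by homotopy is the Weinstein groupoid of $D$ with its conjugation (Theorem
\ref{theo_dirac}). This proves the conjecture of \cite{LW2}.

The statement one would really like is Lie's third theorem: that $E$ itself, and
not merely an extension of $E$, is the tangent Leibniz algebroid of a Lie rackoid.
Our second main theorem (Theorem \ref{theo_lie3}) determines exactly when this
holds:
\begin{center}
{\it $E$ is the tangent Leibniz algebroid of a Lie rackoid\\
if and only if ${\rm rank}\,\rho_m\leq1$ for all $m\in M$.}
\end{center}
The rank need not be constant. As is customary for Lie groupoids, the rackoid is
allowed to be non-Hausdorff; the obstruction applies to Hausdorff and
non-Hausdorff rackoids alike. In particular, no Lie rackoid has $\T M$ as its
tangent Leibniz algebroid when $\dim M\geq2$. This contrasts with the bracket
$[X,Y]+L_X\beta$ on the same bundle, which is integrated in \cite{LW1}. The
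obstruction lies in the $3$-jet of the rackoid product at a single unit.

Section 1 fixes conventions. Sections 2 and 3 are about $Y_E$. Sections 4 and 5
prove the two halves of the integrability criterion.

\section{Lie rackoids and flows}

This section recalls the notions we use. The base $M$ is a finite dimensional
manifold, not necessarily compact, and $I=[0,1]$.

\subsection{Lie rackoids}

A {\it smooth precategory} is a manifold $\X$ with two submersions
$\sou,\tar:\X\to M$ and a common section $x\mapsto1_x$. Here $\X$ is either a
Fr\'echet manifold or a finite dimensional manifold which need not be Hausdorff.
A {\it bisection} $\Sigma$ is the image of a smooth section $\sigma$ of $\sou$
for which $\phi_\Sigma=\tar\circ\sigma$ is a diffeomorphism. A family of
bisections $\Sigma_p$, with finite dimensional parameter $p$, is {\it smooth} if
$(p,x)\mapsto\sigma_p(x)$ is smooth.

\begin{defi}
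A {\it Lie rackoid} is a smooth precategory $\X$ with a diffeomorphism
$\Sigma\rhd-$ of $\X$ for each bisection $\Sigma$, such that:
\begin{enumerate}
\item[(a)] $\Sigma\rhd-$ preserves the units and covers $\phi_\Sigma^{-1}$ under
both $\sou$ and $\tar$, and the unit bisection acts trivially;
\item[(b)] $\Sigma\rhd(\Tau\rhd\gamma)=(\Sigma\rhd\Tau)\rhd(\Sigma\rhd\gamma)$,
where $\Sigma\rhd\Tau$ is the image of $\Tau\subset\X$;
\item[(c)] $(p,\gamma)\mapsto\Sigma_p\rhd\gamma$ is smooth for every smooth family
$\Sigma_p$.
\end{enumerate}
\end{defi}

Smoothness of maps between Fr\'echet manifolds can be tested on curves \cite{KM}.
So for $M$ compact and $\X$ Hausdorff, this is Definition 3.5 of \cite{LW1}, up to
replacing $\Sigma\rhd-$ by its inverse. Our convention is the one in the formulae
of \cite{LW2}.

Let $A$ be the kernel of $T\sou$ along the units, with anchor $T\tar$. A bisection
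acts on $\Gamma(A)$ through the differential of $\Sigma\rhd-$. A Leibniz algebroid
structure on $A$ with this anchor is the {\it tangent Leibniz algebroid} of $\X$
if
$$[a,b]=\partial_u|_{u=0}\,\Sigma_u\rhd b$$
for every smooth family $\Sigma_u$ which starts at the unit bisection with velocity
$a$, see \cite[Section 5.2]{LW1}.

\subsection{Flows in a Courant algebroid}

We identify a Courant algebroid $E$ with $E^*$ and normalize the axioms by
$[a,b]+[b,a]=\rho^*d\la a,b\ra$. Besides the Leibniz identity, the rule
$[a,hb]=h[a,b]+(\rho(a)h)b$ and the invariance of the scalar product, we use the
standard consequences $\rho\rho^*=0$ and
\begin{align}
[ha,b]&=h[a,b]-(\rho(b)h)\,a+\la a,b\ra\,\rho^*dh,\label{left}\\
[\rho^*\mu,b]&=-\rho^*(i_{\rho(b)}d\mu),\label{forms}
\end{align}
for functions $h$ and $1$-forms $\mu$. If ${\rm rank}\,\rho\leq1$ everywhere, then
(\ref{forms}) gives $[\rho^*\mu,-]=0$.

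For an automorphism $\Phi$ of $E$ over $\phi$, put
$\Phi^*f=\Phi^{-1}\circ f\circ\phi$. A time-dependent section $e_t$ whose anchor
has a complete flow $\phi_t$ generates automorphisms $\Phi_t$ over $\phi_t$, with
$\Phi_0=\id$ and $\partial_t\Phi_t^*f=\Phi_t^*[e_t,f]$. If $e_t$ depends on a
further parameter $s$, variation of constants gives
\begin{equation}\label{variation}
\partial_s\Phi_t^*f=[F_t,\Phi_t^*f],\qquad
\partial_s\phi_t=T\phi_t\circ\rho(F_t),\qquad
F_t=\int_0^t\Phi_u^*(\partial_se_u)\,du,
\end{equation}
exactly as for Lie algebroids \cite[Proposition 1.3]{CF}. A family of compactly
supported sections is called {\it smooth} if it is jointly smooth and its supports
stay locally in a fixed compact set.

Let $\bar E$ be $E$ with the opposite scalar product. The diagonal
$\Delta_E\subset\bar E\times E$ is a Dirac structure supported on the diagonal
$\Delta\subset M\times M$, see \cite{BIS}. This means that it is Lagrangian, that
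its anchor is tangent to $\Delta$, and that the space $\Gamma_\Delta$ of sections
of $\bar E\times E$ which take values in $\Delta_E$ along $\Delta$ is closed under
the bracket. We use the same symbols over an open set $U\times M$.

\begin{lem}\label{lem_stable}
Let $\Psi_s$ be a smooth family of automorphisms of $\bar E|_U\times E$ with
$\partial_s\Psi_s^*f=[F_s,\Psi_s^*f]$. If $F_s$ vanishes along $\Delta$, then
$\Psi_s(\Delta_E)$ is independent of $s$.
\end{lem}

\begin{proof}
The equation says that $\partial_s\Psi_s=T\Psi_s\circ\tilde F_s$, where
$\tilde F_s$ is the linear vector field generating the flow of $F_s$. Since
$F_s\in\Gamma_\Delta$, the operator $[F_s,-]$ preserves $\Gamma_\Delta$. Its anchor
vanishes on $\Delta$, so $\tilde F_s$ is tangent to the fibers of $\Delta_E$. If
$v_s\in\Delta_E$ solves the linear equation $\dot v=-\tilde F_s(v)$, then
$\Psi_s(v_s)$ is constant.
\end{proof}

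\section{The Lie rackoid of $E$-paths}

In this section, $E\to M$ is any Courant algebroid. We construct the holonomy of a
bisection of $Y_E$ and deduce the rackoid structure.

\subsection{The holonomy of a bisection}

The source and target of $a\in Y_E$ are the end points of its base path $\gamma$,
and the units are the zero paths. Choose a linear connection on $E$, with parallel
transport $P_t$ along $\gamma$. The map $a\mapsto(t\mapsto P_t^{-1}a(t))$
identifies $Y_E$ with an open subset of the bundle over $M$ with fibers
${\mathcal C}^\infty(I,E_x)$. Indeed, the inverse is obtained by solving
$\dot\gamma=\rho(P_tv(t))$ together with the transport equation, and solvability
on $I$ is an open condition on $v$. Thus $Y_E$ is a Fr\'echet manifold. Its smooth
curves are the jointly smooth families of paths, so the connection does not matter.

The source is the bundle projection. Any $a\in Y_E$ extends to a compactly
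supported time-dependent section $e_t$, and $x\mapsto(t\mapsto e_t(\phi_tx))$ is a
bisection through $a$. Hence the target is a submersion too.

A {\it local bisection} over an open set $U\subset M$ is a smooth map
$\sigma:U\times I\to E$, over $(x,t)\mapsto\phi_t(x)$, such that each
$\sigma(x,-)$ lies in $Y_E$, $\phi_0=\id$, and $\phi_1$ is an open embedding. An
{\it extension} of $\sigma$ is a smooth family $(e^x_t)_{x\in U,\,t\in I}$ of
compactly supported sections of $E$ with $e^x_t(\phi_tx)=\sigma(x,t)$. One is given
by
\begin{equation}\label{kernel}
e^x_t(z)=K(z,\phi_tx)\,\sigma(x,t),
\end{equation}
where $K(z,y):E_y\to E_z$ is a fixed properly supported smooth kernel with
$K(y,y)=\id$.

We regard an extension as the time-dependent section
$\hat e_t(x,z)=(0,e_t^x(z))$ of $\bar E|_U\times E$. Let $\hat\Phi_t$ be its flow.
The base flow fixes $x$ and sends $(x,x)$ to $(x,\phi_tx)$. By (\ref{left}), for a
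section $u$ of $\bar E|_U$ and a family $f=(f^x)$ of sections of $E$,
\begin{equation}\label{hat}
[\hat e,(u,0)]=(0,-d_xe\,(\rho u)),\qquad
[\hat e,(0,f)]=(-\rho^*\la d_xe,f\ra,\,[e^x,f^x]),
\end{equation}
where $d_x$ is the differential in the parameter $x$.

\begin{prop}\label{prop_hol}
The bundle $\hat\Phi_1(\Delta_E)$ does not depend on the extension. It is the graph
of an isomorphism of Courant algebroids $H_\sigma:E|_U\to E|_{\phi_1(U)}$ over
$\phi_1$, called the {\it holonomy} of $\sigma$. Moreover:
\begin{enumerate}
\item[(a)] $H_\sigma$ is compatible with restriction to open subsets and depends
smoothly on parameters.
\item[(b)] $H_{\Psi\cdot\sigma}=\Psi H_\sigma\Psi^{-1}$ for $\Psi\in\Aut(E)$ over
$\psi$, where $(\Psi\cdot\sigma)(x,t)=\Psi\sigma(\psi^{-1}x,t)$.
\item[(c)] If $\sigma$ consists of the integral curves of a compactly supported
time-dependent section with flow $\Phi_t$, then $H_\sigma=\Phi_1$.
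\item[(d)] Let $\sigma_u$ be a smooth family with $\sigma_0=0$, and let
$e_t(x)\in E_x$ be the vertical part of $\partial_u|_{u=0}\sigma_u(x,t)$. Then
$\partial_u|_{u=0}H_{\sigma_u}^*f=[\bar e,f]$, where $\bar e=\int_0^1e_t\,dt$.
\end{enumerate}
\end{prop}

\begin{proof}
Join two extensions by a segment with parameter $s$. Then $\partial_s\hat e_t$
vanishes on the graph of $\phi_t$, so the section $F_1$ of (\ref{variation})
vanishes on $\Delta$. By Lemma \ref{lem_stable}, $R=\hat\Phi_1(\Delta_E)$ is
independent of the extension. It is a Dirac structure supported on the graph of
$\phi_1$.

Suppose $(v,0)\in R$, with $v\in E_x$. Its anchor is tangent to the graph and
$T\phi_1$ is injective, so $\rho(v)=0$. Extend $v$ to a section $u$. By
(\ref{hat}), $[\hat e_t,(u,0)]$ vanishes along $\{x\}\times M$, which the flow
preserves. Hence $\hat\Phi_1^{-1}(v,0)=(v,0)$. This vector lies in $\Delta_E$, so
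$v=0$. Therefore $R$ projects bijectively onto the second factor. Being isotropic,
it is the graph of an isometry $H_\sigma$. Tangency to the graph of $\phi_1$ shows
that $H_\sigma$ intertwines the anchors. Involutivity, applied to sections of the
form $(u,H_\sigma u)$, shows that it preserves the bracket.

Property (a) follows by using the extension (\ref{kernel}). For (b), note that
$\Psi\times\Psi$ preserves $\Delta_E$ and takes extensions of $\sigma$ to extensions
of $\Psi\cdot\sigma$. For (c), take an extension independent of $x$; its flow is
$\id\times\Phi_t$.

For (d), use (\ref{kernel}), which vanishes at $u=0$, and put
$g_u=H_{\sigma_u}^*f$. By definition of the holonomy, the pullback of $(g_u,f)$ by
the time-one flow lies in $\Gamma_\Delta$. Differentiating at $u=0$ with
(\ref{variation}), we get
$$(\dot g_0,0)+[F_1,(f,f)]\in\Gamma_\Delta .$$
Now $F_1-(0,\bar e)$ vanishes along $\Delta$, so its bracket with $(f,f)$ lies in
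$\Gamma_\Delta$. Hence $(\dot g_0,[\bar e,f])\in\Gamma_\Delta$, that is,
$\dot g_0=[\bar e,f]$.
\end{proof}

\subsection{Selfdistributivity and the tangent Leibniz algebroid}

We can now prove the first main theorem.

\begin{theo}\label{theo_paths}
For every Courant algebroid $E$, the formula $\Sigma\rhd a=H_\Sigma^{-1}\circ a$
makes $Y_E$ a Lie rackoid. Its tangent Leibniz algebroid $A$ has fibers
${\mathcal C}^\infty(I,E_x)$, anchor $e\mapsto\rho(\bar e)$ and bracket
$$[e,f]_t=[\bar e,f_t],\qquad\bar e=\int_0^1e_t\,dt.$$
The map $e\mapsto\bar e$ is a surjective morphism of Leibniz algebroids $A\to E$,
split by the inclusion of the constant paths.
\end{theo}

\begin{proof}
Automorphisms of $E$ act on $Y_E$ by diffeomorphisms, smoothly in families, and
preserve the units. The unit bisection has trivial holonomy. By Proposition
\ref{prop_hol}(b), $H_{\Sigma\rhd\Tau}=H_\Sigma^{-1}H_\Tau H_\Sigma$, whence
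$$(\Sigma\rhd\Tau)\rhd(\Sigma\rhd a)
=H_\Sigma^{-1}H_\Tau^{-1}H_\Sigma H_\Sigma^{-1}a=\Sigma\rhd(\Tau\rhd a).$$
Smoothness is Proposition \ref{prop_hol}(a).

In the chart given by a connection, $A_x={\mathcal C}^\infty(I,E_x)$.
Differentiating $\dot\gamma=\rho(a)$ at a unit gives the anchor. A bisection acts on
$\Gamma(A)$ by $f_t\mapsto H_\Sigma^*f_t$, so Proposition \ref{prop_hol}(d) gives the
bracket. The last assertion is immediate from the formula for the bracket.
\end{proof}

\begin{rem}
For $E=\T M$, an $E$-path is a pair $(\dot\gamma,\theta)$, so
$Y_E={\mathcal C}^\infty(I,T^*M)$. Changing the sign of the first covector identifies
$\bar E\times E$ with $\T(M\times M)$, and $\Delta_E$ with the sum of the tangent and
conormal bundles of $\Delta$. Let $\hat\alpha_t$ be the form part of $\hat e_t$. Then
$\hat\Phi_1^*$ is the pullback by the base flow $\hat\phi_1$, followed by
$Y+\theta\mapsto Y+\theta-i_YB$, where $B=d\int_0^1\hat\phi_t^*\hat\alpha_t\,dt$.
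For $\Sigma=(\phi,\eta)$, the restriction of $B$ to $\Delta$ is $d\beta_\Sigma$, with
$\beta_\Sigma=\int_0^1\phi_t^*\eta_t\,dt$. Hence
$$H_\Sigma^{-1}(Y+\theta)=\phi_1^*(Y+\theta)-i_{\phi_1^*Y}\,d\beta_\Sigma .$$
This is the product of \cite{LW2}, so Theorem \ref{theo_paths} contains Theorem 2.12
and Proposition 3.7 of that article.
\end{rem}

\begin{rem}
Let $M$ be compact. Sending a section to the family of its integral curves embeds
$\Gamma(E)$ as a subrack of the bisections of $Y_E$. By Proposition
\ref{prop_hol}(c), the product is $e\rhd f=(\Phi_1^e)^*f$, where $\Phi^e_t$ is the
flow of $e$. This is Kinyon's exponential rack \cite{Kin}; it is a Fr\'echet Lie rack
with tangent Leibniz algebra $\Gamma(E)$.

In \cite[Section 5.1]{LW2}, a rack with tangent Leibniz algebra $\Gamma(\T M)$ is
sought as a quotient instead. Two bisections with the same $\phi_1$ are identified
when they are joined by a family $\Sigma_s=(\phi_s,\eta_s)$ with
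\begin{equation}\label{theirs}
\partial_s\beta_{\Sigma_s}=d\int_0^1\la\eta_{s,t},\partial_s\phi_{s,t}\ra\,dt .
\end{equation}
We do not follow this route, because the relation also collapses exact forms. Take a
vector field $Y$, a $1$-form $\alpha$, and put $h=\alpha(Y)$ and
$k(t)=\sqrt2\sin2\pi t$. Let $\phi_{s,t}$ be the flow of $Y$ at time $q(s)k(t)$, and
let $\phi_{s,t}^*\eta_{s,t}=p(s)k(t)\alpha+r(s)\,dh$. Then (\ref{theirs}) holds if
$r'=pq'$. Letting $(p,q)$ run through a loop based at the origin, we find that
$(\id,0)$ is equivalent to $(\id,r\,dh)$ for every $r\in\R$. So the quotient map
kills the tangent vector $(0,dh)$, and the quotient cannot have the tangent space
$\Gamma(\T M)$ stated in \cite[Theorem 5.7]{LW2}.
\end{rem}

\section{Integration of Dirac structures inside $E$}

Let $D\subset E$ be an isotropic subbundle whose sections are closed under the
bracket, for instance a Dirac structure. Then $D$ is a Lie algebroid. The set
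$Y_D\subset Y_E$ of paths with values in $D$ is the set of $D$-paths. It is a
submanifold, as one sees by choosing a connection which preserves $D$.

Recall from \cite{CF} that the Weinstein groupoid ${\mathcal G}(D)$ is the quotient of
$Y_D$ by homotopy, a homotopy being a Lie algebroid morphism $T(I\times I)\to D$
which vanishes along two opposite sides. If $D$ is integrable, then ${\mathcal G}(D)$
is its source simply connected Lie groupoid. We compose arrows from left to right.

\begin{theo}\label{theo_dirac}
$Y_D$ is a Lie subrackoid of $Y_E$. For every bisection $\Sigma$ of $Y_D$, with
section $\sigma$, and every $b\in Y_D$ from $\phi_\Sigma(x)$ to $\phi_\Sigma(y)$, we
have in ${\mathcal G}(D)$
\begin{equation}\label{conj}
[\Sigma\rhd b]=[\sigma(x)]\,[b]\,[\sigma(y)]^{-1}.
\end{equation}
Thus homotopy is a congruence, and the induced operation on ${\mathcal G}(D)$ is
conjugation by bisections. If $D$ is integrable, then $Y_D\to{\mathcal G}(D)$ is a
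surjective morphism of Lie rackoids.
\end{theo}

\begin{proof}
Choose an extension of $\sigma$ with values in $D$. Then $\hat e_t$ is a section of
the Lie algebroid $D\times D\subset\bar E\times E$, so its flow preserves $D\times D$.
The first projection $D\times D\to D$ is a Lie algebroid morphism sending $\hat e_t$
to zero. Hence the flow does not change the first component of a vector in
$D\times D$. For $v\in D$ we obtain
$$\hat\Phi_1(v,v)=(v,H_\Sigma v)\in D\times D .$$
So $H_\Sigma(D)=D$, and $Y_D$ is a subrackoid.

Let $a=\Sigma\rhd b$, a $D$-path from $x$ to $y$ with base path $\gamma$. Extend
$u\mapsto(a(u),a(u))$ to a family $\eta_u$ of sections of $D\times D$, and put
$\eta_{t,u}=(\hat\Phi_t)_*\eta_u$. Then
$$\partial_t\eta-\partial_u\hat e=[\eta,\hat e].$$
This equation says that $\hat e\,dt+\eta\,du$, evaluated at the points
$(\gamma(u),\phi_t\gamma(u))$, is a Lie algebroid morphism
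$T(I\times I)\to D\times D$, see \cite[Section 1.3]{CF}. Compose it with the second
projection. The sides $t=0$ and $t=1$ of the resulting square are $a$ and
$H_\Sigma\circ a=b$. The sides $u=0$ and $u=1$ are $\sigma(x)$ and $\sigma(y)$. The
two boundary paths from one corner of the square to the opposite one are homotopic.
So $[a][\sigma(y)]=[\sigma(x)][b]$, which is (\ref{conj}). The remaining assertions
follow from (\ref{conj}).
\end{proof}

\section{The obstruction in rank two}

The goal of this section is to show that $E$ is not a tangent Leibniz algebroid if
${\rm rank}\,\rho_m\geq2$ at some point $m$. We argue by contradiction, and suppose
throughout that $\X$ is a Lie rackoid with tangent Leibniz algebroid $E$. Then $\X$
is finite dimensional near its units.

We use the splitting theorem for Courant algebroids (\cite[Corollary 6.1]{BBLM}; see
also \cite[Theorem 5.2]{Lim}): near a point where the anchor does not vanish, a
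Courant algebroid is the product of the standard Courant algebroid of an interval
with another Courant algebroid. Applying it twice, we find a neighborhood
$O=O_2\times O'$ of $m$ on which
$$E|_O=\T O_2\times E'.$$
Here $O_2\subset\R^2$ is open, with coordinates $x_1,x_2$ vanishing at $m$. After
shrinking $O$, we identify a neighborhood of the units over $O$ with a neighborhood of
the zero section of $E|_O$, compatibly with $\sou$, with the units and with the
identification $A=E$. Let $S=\sou^{-1}(m)$, so that $T_{1_m}S=E_m$.

\subsection{The infinitesimal action}

Let $a$ be a section with compact support in $O$. For small $u$, the section $ua$,
extended by the units, is a bisection of $\X$. Define a vector field on $\X$ by
$$W_a(\gamma)=-\partial_u|_{u=0}\,(ua)\rhd\gamma .$$

\begin{lem}\label{lem_action}
The map $a\mapsto W_a$ is linear, and $[W_a,W_b]=W_{[a,b]}$. The field $W_a$ is
related to $\rho(a)$ by both $\sou$ and $\tar$. If $\rho(a)$ vanishes at $m$, then
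$W_a$ is tangent to $S$ and vanishes at $1_m$, and its linear part on $E_m$ is
$z\mapsto-[a,z](m)$.
\end{lem}

\begin{proof}
Linearity follows from the smoothness of the action of the family $ua+vb$. Consider a
smooth family of bisections which starts at the unit and is trivial outside a compact
subset of $O$. It has the form $ur_u$. The two-parameter family $vr_u$ shows that the
derivative of its action at $u=0$ is $-W_{r_0}$. It also shows that $W_{r_u}$ is
smooth in $u$.

Differentiating selfdistributivity with respect to $\Tau=vb$ therefore gives
$(\Sigma\rhd-)_*W_b=W_{\Sigma\rhd b}$ for $\Sigma=ua$. Differentiating in $u$ gives
$[W_a,W_b]=W_{[a,b]}$. The other assertions follow by differentiating axiom (a) and
from the definition of the tangent bracket.
\end{proof}

The product $\Sigma\rhd\gamma$ may depend on the whole of $\Sigma$. The next lemma
shows that Taylor series at a unit do not see this.

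\begin{lem}\label{lem_local}
If $c$ has compact support in $O\setminus\{m\}$, then $W_c|_S$ vanishes to infinite
order at $1_m$.
\end{lem}

\begin{proof}
Let ${\mathcal N}$ be the space of such sections. By (\ref{left}),
$$T_ic:=[\partial_i,x_ic]-[x_i\partial_i,c]
=c+\la dx_i,c\ra\,\partial_i-\la\partial_i,c\ra\,dx_i\qquad(i=1,2).$$
The bundle map $T_1+T_2$ acts as $3$ on $TO_2$, as $1$ on $T^*O_2$ and as $2$ on $E'$,
so it is invertible. For $c\in{\mathcal N}$, we may cut off $\partial_i$ outside a
neighborhood of the support of $c$ without changing these brackets. Hence
${\mathcal N}=[{\mathcal N},{\mathcal N}]$.

By Lemma \ref{lem_action}, all the fields $W_c|_S$, $c\in{\mathcal N}$, vanish to order
$2$ at $1_m$. If they all vanish to order $k\geq2$, then their brackets, and hence they
themselves, vanish to order $2k-1>k$.
\end{proof}

Consequently, a section $a$ defined only near $m$, with $\rho(a)(m)=0$, determines the
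Taylor series of $W_a|_S$ at $1_m$, and this assignment preserves brackets. It vanishes
on the sections $dh$, for $h$ a function on $O_2$, because
$dh=[\partial_1,h\,dx_1]+[h\,dx_1,\partial_1]$.

\subsection{The quadratic terms}

\begin{theo}\label{theo_obstruction}
If the anchor of $E$ has rank at least two at some point, then $E$ is not the tangent
Leibniz algebroid of a Lie rackoid.
\end{theo}

\begin{proof}
Let $V=\R^2$ and $\omega=dx_1\wedge dx_2$. Let $C$ be a plane with basis $u_0,u_1$. The
map $y+i_q\omega\mapsto y\otimes u_0+q\otimes u_1$ gives an identification
$$E_m=(V\otimes C)\oplus E'_m .$$
We write elements of $V\otimes C$ as pairs $(z_1,z_2)\in C^2$. The linear vector fields
of trace zero on $V$ form a copy of $\mathfrak{sl}_2$. By Lemma \ref{lem_action}, they
act on $E_m$ through the standard representation on $V$, and trivially on $C$ and $E_m'$.

Let ${\mathcal Q}$ be the space of divergence-free homogeneous quadratic vector fields
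on $V$. It is the irreducible $\mathfrak{sl}_2$-module of highest weight $3$. For
$Q\in{\mathcal Q}$, the field $W_Q|_S$ has no constant or linear term. Its quadratic
term is therefore a well defined element $\tilde Q\in S^2E_m^*\otimes E_m$, and
$Q\mapsto\tilde Q$ is $\mathfrak{sl}_2$-equivariant. In $S^2E_m^*\otimes E_m$, the
weight $3$ occurs only in the summand
$$(S^2V^*\otimes V)\otimes(S^2C^*\otimes C),$$
and $S^2V^*\otimes V={\mathcal Q}\oplus V$. By Schur's lemma, there is a commutative
product on $C$, not assumed associative, such that for all
$Q=Q^1\partial_1+Q^2\partial_2$ in ${\mathcal Q}$,
$$\tilde Q(z_1,z_2,e')=\big(Q^1(z_1,z_2),\,Q^2(z_1,z_2),\,0\big).$$
Here the quadratic forms $Q^i$ are evaluated using this product. We now derive three
incompatible properties of the product. We use the following basis of ${\mathcal Q}$:
$$Q_0=x_1^2\partial_2,\quad Q_1=x_1^2\partial_1-2x_1x_2\partial_2,\quad
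Q_2=-2x_1x_2\partial_1+x_2^2\partial_2,\quad Q_3=x_2^2\partial_1 .$$

{\it The target map.} The differential of $x_i\circ\tar$ at $1_m$ is the
$u_0$-coefficient of $z_i$. Since $W_{Q_0}$ is $\tar$-related to $Q_0$, the
$u_0$-coefficient of $z^2$ is the square of the $u_0$-coefficient of $z$. In particular,
for some $\kappa\in\R$,
\begin{equation}\label{p1}
u_0^2=u_0+\kappa u_1 .
\end{equation}

{\it The $1$-form $\beta=x_1dx_2$.} We have $[\beta,z](m)=-i_y\omega$, where $y$ is the
$V$-component of $z$. So the linear part of $W_\beta$ is $\id\otimes N$ on $V\otimes C$
and zero on $E'_m$, where $Nu_0=u_1$ and $Nu_1=0$. The form
$[\beta,Q_0]=-i_{Q_0}\omega$ is exact, so the Taylor series of $W_\beta$ and $W_{Q_0}$
commute. In degree two, this gives $N(z^2)=2z\,N(z)$; that is, $N$ is a derivation of
$C$. Applying $N$ twice to (\ref{p1}), we find
\begin{equation}\label{p2}
u_0u_1=\tfrac12u_1,\qquad u_1^2=0 .
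\end{equation}

{\it A relation in ${\mathcal Q}$.} One checks that
$$[Q_1,Q_2]=6x_1^2x_2\partial_1-6x_1x_2^2\partial_2=3[Q_0,Q_3].$$
In degree three, this gives $[\tilde Q_1,\tilde Q_2]=3[\tilde Q_0,\tilde Q_3]$. The
first components of the two sides are $8z_1(z_1z_2)-2(z_1^2)z_2$ and $6(z_1^2)z_2$.
Hence
\begin{equation}\label{p3}
z_1(z_1z_2)=(z_1^2)z_2\qquad\mbox{for all }z_1,z_2\in C .
\end{equation}

By (\ref{p1}) and (\ref{p2}), $u_0(u_0u_1)=\frac14u_1$, whereas
$(u_0^2)u_1=\frac12u_1$. This contradicts (\ref{p3}).
\end{proof}

The way the algebra $C$ arises is reminiscent of the Weil algebra of a product
preserving functor, see \cite[Chapter VIII]{KMS}.

\section{Integration in rank at most one}

We now assume that ${\rm rank}\,\rho\leq1$ everywhere, and construct a finite
dimensional Lie rackoid with tangent Leibniz algebroid $E$. As in \cite{CF}, it is
obtained from a space of leaves. However, we start from time-independent sections
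rather than from paths.

\subsection{The underlying manifold}

Let ${\mathcal S}$ be the space of compactly supported sections of $E$, and let $r$ be
the rank of the bundle $E$. For $x\in M$ and $e\in{\mathcal S}$, with flow $\Phi^e_t$
over $\phi_t^e$, define
$$\theta_{x,e}:{\mathcal S}\to E_x,\qquad
\theta_{x,e}(f)=\int_0^1\big((\Phi_t^e)^*f\big)(x)\,dt .$$
Let $\Omega\subset M\times{\mathcal S}$ be the set where $\theta_{x,e}$ is onto. A
smooth path $s\mapsto(x,e_s)$ in $\Omega$, with $x$ fixed, is {\it horizontal} if
$\theta_{x,e_s}(\partial_se_s)=0$ for all $s$. Two points of $\Omega$ are
{\it equivalent} if a horizontal path joins them. We write $[x,e]$ for the equivalence
class. By (\ref{variation}), $\phi_1^e(x)$ depends only on $[x,e]$.

A {\it slice} is a family $(x,e+\lambda w)$, indexed by $(x,w)\in U\times B$. Here
$U\subset M$ and $B\subset\R^r$ are open, $\lambda:\R^r\to{\mathcal S}$ is linear, and
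$\theta_{x,e+\lambda w}\circ\lambda$ is required to be invertible for all $(x,w)$. A
slice is a {\it chart} if no two of its points are equivalent.

\begin{lem}\label{lem_slice}
Let $p\mapsto(x_p,e_p)$ be a smooth family in $M\times{\mathcal S}$. Suppose that a
horizontal path joins $(x_{p_0},e_{p_0})$ to a point of a slice. Then this path extends,
for $p$ near $p_0$, to a smooth family of horizontal paths from $(x_p,e_p)$ to points
$(x_p,e+\lambda w(p))$ of the slice, with $w$ smooth.
\end{lem}

\begin{proof}
Write the path as $(x_0,f_s)$. We may assume that $f_1=e$. The right inverses of
$\theta_{x_0,f_s}$ form a convex set. So a partition of unity on $I$ gives a smooth
family $\lambda_s:\R^r\to{\mathcal S}$ with $\theta_{x_0,f_s}\circ\lambda_s$ invertible
and $\lambda_1=\lambda$. Consider the paths
$$f_{p,s}=f_s+(1-s)(e_p-e_{p_0})+\lambda_sw(s),\qquad w(0)=0 .$$
For $w$ near $0$ and $p$ near $p_0$, the map $\theta_{x_p,f_{p,s}}\circ\lambda_s$ is
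invertible. So horizontality is an ordinary differential equation for $w(s)\in\R^r$,
depending smoothly on $p$. For $p=p_0$ its solution is $w=0$. Hence the solution exists
on $I$ for $p$ near $p_0$, and depends smoothly on $p$.
\end{proof}

Let $\X_E$ be the set of equivalence classes which meet some chart. By Lemma
\ref{lem_slice}, charts overlap on open sets, with smooth transition maps. So $\X_E$ is
a manifold, possibly non-Hausdorff. By the same lemma, if $[x_{p_0},e_{p_0}]\in\X_E$,
then any smooth family $(x_p,e_p)$ defines a smooth map to $\X_E$ near $p_0$.

The group $\Aut(E)$ acts on $M\times{\mathcal S}$, preserving horizontal paths and
charts. It therefore acts on $\X_E$ by diffeomorphisms, smoothly in families. The maps
$$\sou[x,e]=x,\qquad\tar[x,e]=\phi_1^e(x)$$
are submersions, as one sees by varying $x$ with $e$ fixed.

\subsection{The units}

So far, $\X_E$ could be empty. The next lemma shows that it contains the units
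$1_x=[x,0]$. The difficulty is to obtain estimates which are uniform near the points
where the rank of the anchor drops.

\begin{lem}\label{lem_units}
Let $m\in M$, and let $\lambda:\R^r\to{\mathcal S}$ be given by a frame of $E$ near $m$.
Then $(x,\lambda w)$ is a chart, for $x$ near $m$ and $w$ near $0$.
\end{lem}

\begin{proof}
Since $\theta_{x,0}(f)=f(x)$, it is a slice. Let $(x,e_s)$ be a horizontal path from
$(x,\lambda w)$ to $(x,\lambda w')$. We must show that $w=w'$. The leaf of the anchor
through $x$ has dimension at most one. Let $L$ be its universal cover, with a base point
over $x$. The curves $t\mapsto\phi_t^{e_s}(x)$ lift to $L$, and their end point $y\in L$
does not depend on $s$.

Suppose first that $\rho(\lambda w)(x)=0$. Then $y$ is the base point. Since $L$ is a
point or a line, every $\rho(e_s)$ vanishes at $x$. So $\theta_{x,e_s}(f)$ depends only
on $f(x)$, through an endomorphism of $E_x$ which is onto, hence invertible. Thus
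$e_s(x)$ is constant and $w=w'$. From now on, we assume $\rho(\lambda w)(x)\neq0$.

\smallskip
{\it Step 1: a normal form along $L$.} Choose a unit vector $w_0\in\R^r$ which maximizes
$|\rho(\lambda w_0)(x)|$, and put $a=\lambda w_0$. By (\ref{left}), the bracket restricts
to the leaf, so $E$ induces a Courant algebroid over $L$. Choose a global coordinate
$\tau$ on $L$, zero at the base point, in which $\rho(a)=\partial_\tau$ for
$|\tau|\leq1$. Modify $a$ outside this interval so that $\rho(a)=\partial_\tau$ on all of
$L$. Put
$$n=\rho^*d\tau,\qquad a_0=a-\tfrac12\la a,a\ra\,n .$$
These two sections are isotropic, and $\la a_0,n\ra=1$. By (\ref{forms}), $a$ and $a_0$
have the same flow. We use it to trivialize the bundle over $L$, with fiber $E_x$. The
constant sections are those killed by $[a_0,-]$; they include $a_0$ and $n$.

Let $\g\subset E_x$ be the orthogonal of $a_0$ and $n$. The bracket of two constant
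sections with values in $\g$ is constant, skew-symmetric and orthogonal to $a_0$ and $n$.
So $\g$ is a Lie algebra. Let $G$ be its simply connected group. Every section over $L$
can be written as
$$e=\xi(\tau)a_0+b(\tau)+\beta(\tau)n,\qquad b(\tau)\in\g .$$
By (\ref{left}), the bracket of $e$ and $e'$ is, modulo $n$,
\begin{equation}\label{leafbracket}
(\xi\partial_\tau\xi'-\xi'\partial_\tau\xi)\,a_0
+\xi\partial_\tau b'-\xi'\partial_\tau b+[b,b']_\g .
\end{equation}
Hence $e\mapsto\xi\partial_\tau+b(\tau)^{\rm left}$ is a morphism into the vector fields
on $L\times G$, where $b^{\rm left}$ denotes the left invariant vector field.

\smallskip
{\it Step 2: invariants.} Let $(y,g)\in L\times G$ be the image of $(0,1)$ under the
time-one flow of the vector field attached to $e=e_s$. Let $F_t$ be as in
(\ref{variation}), so that $F_1(x)=\theta_{x,e_s}(\partial_se_s)=0$. By variation of
constants, $\partial_s(y,g)$ is the push-forward of the value at $(0,1)$ of the vector
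field attached to $F_1$. So $(y,g)$ is independent of $s$.

A third invariant is
$$c=\int_0^1h(\phi_t^ex)\,dt,\qquad h=\tfrac12\la e,e\ra .$$
Indeed, $\partial_t\Phi_t^*e=\Phi_t^*[e,e]=\rho^*d(\phi_t^*h)$, and so by
(\ref{variation}),
\begin{align*}
\partial_sc&=\int_0^1\big(\la\Phi_t^*e,\Phi_t^*\partial_se\ra
+\rho(F_t)(\phi_t^*h)\big)(x)\,dt\\
&=\int_0^1\partial_t\la\Phi_t^*e,F_t\ra(x)\,dt=\la\Phi_1^*e,F_1\ra(x)=0 .
\end{align*}

\smallskip
{\it Step 3: the invariants determine $w$.} We give $E_x$ the norm induced from $\R^r$.
All the bounds below are independent of $x$ in a small compact neighborhood of $m$, with
$\rho_x\neq0$. Let $\xi_0,b_0,\beta_0$ be the components of $\lambda w$ at $\tau=0$; they
are linear in $w$.

We have $\rho(\lambda w)(x)=\xi_0(w)\,\rho(a)(x)$. By the choice of $w_0$, the form
$\xi_0=\la n,\lambda(-)\ra$ has norm $1$. Hence $n$, $a_0$ and the three projections of
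$E_x=\R a_0\oplus\g\oplus\R n$ are bounded. The bracket of $\g$ is bounded too: by
(\ref{leafbracket}), if $\lambda v(x)$ and $\lambda v'(x)$ lie in $\g$, their bracket is
the $\g$-component of $[\lambda v,\lambda v'](x)$. For $|\tau|\leq1$, the section
$\lambda w$ reads $((\Phi_\tau^a)^*\lambda w)(x)$ in our trivialization, and $(x,w_0)$
ranges in a compact set. So $\xi,b,\beta$ and each of their $\tau$-derivatives are
$O(|w|)$.

The exponential map of $G$ is injective on the set of $Z$ with $\|\ad_Z\|<\pi$, see
\cite{LT}. (If $\exp Z=\exp Z'$ there, then $\ad_Z=\ad_{Z'}$. So $Z-Z'$ is central with
exponential $1$, and it vanishes because the connected center of $G$ is a vector group.)
This set contains a ball of uniform radius. Now $y$ and $Z=\log g$ are the time-one
values of the solution of
$$\dot\tau=\xi(\tau),\qquad\dot Z=\frac{\ad_Z}{1-e^{-\ad_Z}}\,b(\tau),\qquad
\tau(0)=0,\quad Z(0)=0 .$$
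So on a ball of uniform radius, $y$, $Z$ and $c$ are smooth functions of $w$, with bounded
derivatives of each order, and
$$y=\xi_0+O(|w|^2),\quad Z=b_0+O(|w|^2),\quad
c=\xi_0\beta_0+\tfrac12\la b_0,b_0\ra+O(|w|^3).$$
On the hyperplane $\xi_0=0$, we have exactly $y=0$, $Z=b_0$ and
$c=\frac12\la b_0,b_0\ra$. By Hadamard's lemma, the quotients
$$\frac{y}{\xi_0}=1+O(|w|),\qquad
\frac{c-\frac12\la Z,Z\ra}{\xi_0}=\beta_0+O(|w|^2)$$
are smooth, with bounded derivatives. Therefore the map
$$w\longmapsto\Big(y,\ Z,\ \frac{c-\frac12\la Z,Z\ra}{y}\Big)$$
extends smoothly across $y=0$, with bounded second derivatives. Its differential at $0$ is
$(\xi_0,b_0,\beta_0)$, which has a bounded inverse. So the map is injective on a ball of
uniform radius. By Step 2, and since $y\neq0$, it takes the same value at $w$ and $w'$.
Hence $w=w'$.
\end{proof}

\subsection{The rackoid product}

Thus $\X_E$ is a smooth precategory. A bisection $\Sigma$ of $\X_E$ can be written locally
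as $x\mapsto[x,e^x]$, for a smooth family $e^x\in{\mathcal S}$. Then
$$\sigma(x,t)=e^x(\phi_t^{e^x}x)$$
is a local bisection of $Y_E$, with extension $e^x$.

\begin{lem}\label{lem_welldef}
The holonomy $H_\sigma$ does not depend on the family $e^x$ which represents $\Sigma$.
\end{lem}

\begin{proof}
The statement is local in $x$. By Lemma \ref{lem_slice}, applied to a chart, any two
representing families are joined locally by a smooth family of horizontal paths
$(x,e^{x,s})$.

By (\ref{hat}) and $\rho\rho^*=0$, the operator $[\hat e,-]$ preserves the sections of the
form $(\rho^*\mu,f)$, where $\mu(x,z)\in T_x^*M$. On them, it is induced by the derivation
$$(\mu,f)\longmapsto\big(\rho(\hat e)\mu-\la d_xe,f\ra,\ [e^x,f^x]\big)$$
of the bundle ${\rm pr}_1^*T^*M\oplus{\rm pr}_2^*E$. Integrating this derivation, we get
$$\hat\Phi_t^*(0,f)=\big(\rho^*\mu_t,\,(\Phi_t^{e^x})^*f^x\big)$$
for some smooth $\mu_t$. So the section $F_1$ of (\ref{variation}) has the form
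$(\rho^*\mu,F')$, where
$$F'(x,x)=\theta_{x,e^{x,s}}(\partial_se^{x,s})=0 .$$
Put $\mu_0(x)=\mu(x,x)$. Since ${\rm rank}\,\rho\leq1$, formula (\ref{forms}) shows that
$[(\rho^*\mu_0,0),-]=0$. We may therefore replace $F_1$ in (\ref{variation}) by
$F_1-(\rho^*\mu_0,0)$, which vanishes along $\Delta$. Lemma \ref{lem_stable} concludes.
\end{proof}

We arrive at the second main theorem.

\begin{theo}\label{theo_lie3}
A Courant algebroid is the tangent Leibniz algebroid of a (not necessarily Hausdorff) Lie
rackoid if and only if its anchor has rank at most one at every point.
\end{theo}

\begin{proof}
The condition is necessary by Theorem \ref{theo_obstruction}. Assume that it holds, and let
$\Sigma$ be a bisection of $\X_E$. By Lemma \ref{lem_welldef}, the local holonomies glue to
an automorphism $H_\Sigma$ of $E$ over $\phi_\Sigma$. By Proposition \ref{prop_hol}, it
depends smoothly on $\Sigma$, and $H_{\Psi\cdot\Sigma}=\Psi H_\Sigma\Psi^{-1}$ for
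$\Psi\in\Aut(E)$. As in the proof of Theorem \ref{theo_paths}, it follows that
$$\Sigma\rhd\gamma=H_\Sigma^{-1}\cdot\gamma$$
makes $\X_E$ a Lie rackoid.

We identify $A_x$ with $E_x$ by sending the velocity of a curve $u\mapsto[x,e_u]$, with
$e_0=0$, to $\partial_u|_{u=0}\,e_u(x)$. To see that this is well defined, use Lemma
\ref{lem_slice} to move $e_u$ into the chart of Lemma \ref{lem_units}, along horizontal
paths $e_{u,s}$ with $e_{0,s}=0$. Differentiating
$\theta_{x,e_{u,s}}(\partial_se_{u,s})=0$ at $u=0$ shows that
$\partial_u|_{u=0}\,e_{u,s}(x)$ is independent of $s$. In the chart, the identification is
the isomorphism $w\mapsto\lambda w(x)$. It is $\Aut(E)$-equivariant, and takes $T\tar$ to
$\rho$.

Finally, let $\Sigma_u$ be a smooth family of bisections which starts at the unit with
velocity $a\in\Gamma(E)$. Represent it locally in the charts of Lemma \ref{lem_units}. The
corresponding local bisections of $Y_E$ start at $0$, with the constant path $a$ as
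velocity. By Proposition \ref{prop_hol}(d),
$$\partial_u|_{u=0}\,\Sigma_u\rhd b=\partial_u|_{u=0}\,H_{\Sigma_u}^*b=[a,b].\qedhere$$
\end{proof}

\begin{cor}
An exact Courant algebroid over $M$, in particular $\T M$, is the tangent Leibniz algebroid
of a Lie rackoid if and only if $\dim M\leq1$.
\end{cor}

\begin{rem}
We leave two questions open. First, we do not determine when the rackoid of Theorem
\ref{theo_lie3} can be chosen Hausdorff. Second, Theorem \ref{theo_obstruction} shows that
the kernel of the morphism $A\to E$ in Theorem \ref{theo_paths} cannot be dispensed with
once the anchor reaches rank two. It does not exclude that some other Lie rackoid has a
tangent Leibniz algebroid of finite rank with quotient $E$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBLM} Bischoff, Francis; Bursztyn, Henrique; Lima, Hudson; Meinrenken, Eckhard
\textit{Deformation spaces and normal forms around transversals.}
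Compos. Math. {\bf 156} (2020), 697--732

\bibitem{BW} Bordemann, Martin; Wagemann, Friedrich
\textit{A dirty integration of Leibniz algebras.}
\quad{\tt arXiv:1606.08214}

\bibitem{BIS} Bursztyn, Henrique; Iglesias Ponte, David; \v{S}evera, Pavol
\textit{Courant morphisms and moment maps.}
Math. Res. Lett. {\bf 16} (2009), 215--232

\bibitem{Cou} Courant, Theodore James
\textit{Dirac manifolds.}
Trans. Amer. Math. Soc. {\bf 319} (1990), 631--661

\bibitem{Cov} Covez, Simon
\textit{The local integration of Leibniz algebras.}
Ann. Inst. Fourier {\bf 63} (2013), 1--35

\bibitem{CF} Crainic, Marius; Fernandes, Rui Loja
\textit{Integrability of Lie brackets.}
Ann. of Math. (2) {\bf 157} (2003), 575--620

\bibitem{IS} Ikeda, Noriaki; Sasaki, Shin
\textit{Global aspects of doubled geometry and pre-rackoid.}
\quad{\tt arXiv:2006.08158}

\bibitem{Kin} Kinyon, Michael K.
\textit{Leibniz algebras, Lie racks, and digroups.}
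J. Lie Theory {\bf 17} (2007), 99--114

\bibitem{KMS} Kol\'a\v{r}, Ivan; Michor, Peter W.; Slov\'ak, Jan
\textit{Natural operations in differential geometry.}
Springer, Berlin, 1993

\bibitem{KM} Kriegl, Andreas; Michor, Peter W.
\textit{The convenient setting of global analysis.}
Math. Surveys Monogr. {\bf 53}, Amer. Math. Soc., Providence, 1997

\bibitem{LW1} Laurent-Gengoux, Camille; Wagemann, Friedrich
\textit{Lie rackoids.}
Ann. Global Anal. Geom. {\bf 50} (2016), 187--207

\bibitem{LW2} Laurent-Gengoux, Camille; Wagemann, Friedrich
\textit{Lie rackoids integrating Courant algebroids.}
\quad{\tt arXiv:1807.05891} (numbering as in the version of July 2018)

\bibitem{LT} Lazard, Michel; Tits, Jacques
\textit{Domaines d'injectivit\'e de l'application exponentielle.}
Topology {\bf 4} (1966), 315--322

\bibitem{LS} Li-Bland, David; \v{S}evera, Pavol
\textit{Integration of exact Courant algebroids.}
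Electron. Res. Announc. Math. Sci. {\bf 19} (2012), 58--76

\bibitem{Lim} Lima, Hudson
\textit{Local decomposition and linearization of Loday brackets.}
\quad{\tt arXiv:2605.01926}

\bibitem{LWX} Liu, Zhang-Ju; Weinstein, Alan; Xu, Ping
\textit{Manin triples for Lie bialgebroids.}
J. Differential Geom. {\bf 45} (1997), 547--574

\bibitem{MT1} Mehta, Rajan Amit; Tang, Xiang
\textit{From double Lie groupoids to local Lie 2-groupoids.}
Bull. Braz. Math. Soc. (N.S.) {\bf 42} (2011), 651--681

\bibitem{MT2} Mehta, Rajan Amit; Tang, Xiang
\textit{Symplectic structures on the integration of exact Courant algebroids.}
\quad{\tt arXiv:1310.6587}

\bibitem{SS} \v{S}evera, Pavol; \v{S}ira\v{n}, Michal
\textit{Integration of differential graded manifolds.}
\quad{\tt arXiv:1506.04898}

\bibitem{SZ} Sheng, Yunhe; Zhu, Chenchang
\textit{Higher extensions of Lie algebroids.}
\quad{\tt arXiv:1103.5920}

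\end{thebibliography}
\end{document}
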